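\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BP}{\mathbf{P}^1}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\gK}{(\mathfrak{g},K)}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Cohomology of Fuchsian groups and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerbelli-Gauthier and Venkatesh computed the first cohomology of a lattice in $\SL_2(\R)$ with coefficients in the distribution vectors of an irreducible representation. We compute it for every discrete subgroup. We also replace distributions by Sobolev vectors, and show that the exact regularity threshold is the critical exponent of the group.
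\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected finite cover of $\PSL_2(\R)$, with centre $Z$ and maximal compact subgroup $K$, and let $W$ be an irreducible infinite-dimensional $\gK$-module. Write $W_\infty$ for its smooth globalization and $W^*_{-\infty}$ for the continuous dual of $W_\infty$. If $W$ has lowest weight $k$ (resp.\ highest weight $-k$), let $W^{cl}$ be the irreducible module of highest weight $k-2$ (resp.\ lowest weight $2-k$). In the remaining, ``doubly infinite'', case put $W^{cl}=W$. In \cite{GV}, Gerbelli-Gauthier and Venkatesh deduced the interpolation theorem of Radchenko and Viazovska \cite{RV} from the following result.

\begin{theorem}[{\cite[Theorem 1.2]{GV}}]\label{GVthm}
If $\Gamma\subset G$ is a lattice, then $\dim H^1(\Gamma,W^*_{-\infty})$ is finite and equals the multiplicity of $W^{cl}$ in the cusp forms on $\Gamma\backslash G$.
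\end{theorem}

They ask in \cite[\S1.3]{GV} what happens when $\Gamma$ has infinite covolume, or is not discrete. Our first theorem addresses both cases. \emph{We assume throughout that $\Gamma\cap Z$ acts trivially on $W$}; otherwise all the cohomology groups below vanish.

\begin{theorem}\label{distthm}
Let $\Gamma\subset G$ be a subgroup which is not a lattice.
\begin{itemize}
\item[(a)] If $\Gamma$ is discrete, then $H^1(\Gamma,W^*_{-\infty})$ is zero when $\Gamma$ is finitely generated, and is infinite-dimensional otherwise.
\item[(b)] If $\Gamma$ is not discrete, but $\Gamma/(\Gamma\cap Z)$ is abstractly isomorphic to a non-elementary Fuchsian group, then $H^1(\Gamma,W^*_{-\infty})$ is infinite-dimensional.
\end{itemize}
\end{theorem}

Thus a finitely generated nonabelian free subgroup of $G$, or a surface subgroup of genus at least two, is discrete if and only if its $H^1$ is finite-dimensional.

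Our main result determines how large the coefficient space must be for such formulas to hold. Let $W_s$ be the Sobolev completion of $W$ defined in \S\ref{modules}, and $W^*_{-s}$ its dual. For unitary $W$, the space $W_0$ is the unitary completion and $W_s$ consists of the vectors with $s/2$ derivatives. Let $\Hbar^1$ denote reduced cohomology: cocycles modulo the closure of the coboundaries for pointwise convergence. Four numbers enter the answer.
\begin{itemize}
\item $\delta$ is the critical exponent of $\Gamma$, i.e.\ the abscissa of convergence of $\sum_{\gamma}e^{-s|\gamma|}$, where $|g|=\mathrm{dist}_{\BH}(i,gi)$.
\item $m$ is the multiplicity in Theorem \ref{GVthm} if $\Gamma$ is a lattice, and $m=0$ otherwise.
\item $h$ is the number of $\Gamma$-orbits of regular cusps. The elements of $\Gamma$ fixing a cusp have the form $z\exp\Xi$ with $z\in Z$ and $\Xi$ nilpotent, and we call the cusp \emph{regular} if these $z$ act trivially on $W$.
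\item $s_W=-k$ if $W$ has lowest weight $k$ or highest weight $-k$. If $W$ is doubly infinite, with Casimir eigenvalue $(\xi^2-1)/2$, then $s_W=|\mathrm{Re}\,\xi|-1$.
\end{itemize}

\begin{theorem}\label{mainthm}
Let $\Gamma\subset G$ be any non-elementary discrete subgroup, and let $0\le s<\infty$. Then
\begin{equation}\label{mainformula}
\dim\Hbar^1(\Gamma,W^*_{-s})=
\begin{cases}
\infty & \text{if } s<\delta,\\
m+h & \text{if } \delta\le s<s_W,\\
m & \text{if } s\ge\max(\delta,s_W).
\end{cases}
\end{equation}
The unreduced group $H^1(\Gamma,W^*_{-s})$ is finite-dimensional if and only if $\Gamma$ is convex cocompact and $s>\delta$. Its dimension is then $m$.
\end{theorem}

Here convex cocompact means finitely generated and without cusps, so cocompact lattices are included. For unitary $W$ one has $s_W<0$, and the middle line of \eqref{mainformula} is absent: the dimension drops from $\infty$ to $m$ exactly at $s=\delta$. Negative $s$ are dealt with in Remark \ref{negative}.

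For lattices and spherical principal series, Theorem \ref{GVthm} goes back to Bunke and Olbrich \cite{BO98}. For convex cocompact groups of infinite covolume they proved vanishing theorems with \emph{hyperfunction} coefficients \cite{BO97,Ol}. As explained in \cite[\S1.2]{Ol}, hyperfunctions were used because the Laplacian was not known to be surjective on functions of moderate growth. Bruggeman, Lewis and Zagier \cite{BLZ} describe Maass forms on lattices by cocycles with analytic, smooth or finitely differentiable values, and Bruggeman and Pohl \cite{BP} treat Hecke groups of infinite covolume using semi-analytic cocycles. In degree zero, the Sobolev regularity of invariant distributions was studied by Bernstein--Reznikov \cite{BR} and by Lott \cite{Lott}.

\subsection{An example}
The question of \cite{GV} arose from the groups $\Gamma_\lambda$ generated by the lifts of $e=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ and $f=\left(\begin{smallmatrix}1&0\\ \lambda&1\end{smallmatrix}\right)$, acting on even tempered distributions $\mS^*$ through the oscillator representation. Suppose $\lambda>2$, or $\lambda\in(0,2)$ is transcendental, so that $\Gamma_\lambda$ is free. Theorem \ref{distthm}(a) for cyclic groups and the Mayer--Vietoris sequence give
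\[H^1(\Gamma_\lambda,\mS^*)=\mS^*/\big((\mS^*)^e+(\mS^*)^f\big).\]
This is the obstruction to an interpolation formula with nodes $\sqrt{2n/\lambda}$. By Theorem \ref{distthm} it vanishes in the first case and is infinite-dimensional in the second. This agrees with the results of Kulikov, Nazarov and Sodin \cite{KNS} on supercritical and subcritical nodes.

\subsection{The proofs of Theorems \ref{distthm} and \ref{mainthm}}
Theorem \ref{GVthm} is used only to evaluate $m$ for lattices. The rest of the argument has three parts.
\begin{itemize}
\item For a free group, a $1$-cycle with values in $W_s$ is a flow on a tree. If $s\ge\delta$ the tree, with conductances $e^{-s|\gamma|}$, is recurrent, so no flow of finite energy escapes to infinity (cf.\ \cite{Lyons}). In \S\ref{secfree} we deduce that cycles are smooth away from the cusps, and then analyze the cusps. This is in the spirit of the bootstrapping of period functions in \cite{LZ}.
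\item Modulo smoothing operators, every $W$ is a sum of at most two discrete series. In \S\ref{seccc} this reduces the convex cocompact case to weighted $\ell^2$-homology.
\item If $s<\delta$, a suitable average of elements of $\Gamma$ has essential spectral radius less than $1$. In \S\ref{secbelow} this reduces us to $s=0$, where we use the first $\ell^2$-Betti number.
\end{itemize}

\subsection{Questions}
We do not determine $H^1$ for all dense subgroups. Some hypothesis is needed in Theorem \ref{distthm}(b): the group $\SL_2(\Z[1/p])$ is an amalgam of two lattices along a third, so its $H^1$ is finite-dimensional by Theorem \ref{GVthm} and Mayer--Vietoris. Is a positive first $\ell^2$-Betti number always enough? One may also ask for an $L^p$ version of Theorem \ref{mainthm}.

\section{Sobolev completions}

Dividing $G$ by $\Gamma\cap Z$ changes no cohomology group, so \emph{we assume from now on that $\Gamma\cap Z=1$}. Let $X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in\fg$ and $n_b=\exp(bX)$, and let $a_y$ be the one-parameter subgroup acting on $\BH$ by $z\mapsto yz$.

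\subsection{$\gK$-modules}\label{modules}
We use the classification in \cite{HT}, recalled in \cite[\S2.3, \S3.1]{GV}. Take the standard basis $\kappa,X_+,X_-$ of $\fg_\C$, where $i\kappa$ spans $\mathrm{Lie}(K)$, $[\kappa,X_\pm]=\pm2X_\pm$ and $[X_+,X_-]=\kappa$. The Casimir element $\kappa^2/2+X_+X_-+X_-X_+$ acts on $W$ by a scalar $(\xi^2-1)/2$. Hence $W$ has a basis of vectors $w_n$ of weight $n$ such that
\begin{equation}\label{balanced}
X_+w_n=\alpha_nw_{n+2},\quad X_-w_{n+2}=-\alpha_nw_n,\quad
\alpha_n=\tfrac12\sqrt{(n+1)^2-\xi^2}=\tfrac{n+1}{2}+O(|n|^{-1}).
\end{equation}
For $s\in\R$, let $W_s$ be the completion of $W$ for the norm
\[\Big\|\sum c_nw_n\Big\|_s^2=\sum(1+|n|)^s|c_n|^2 .\]
The dual basis of the contragredient $W^*$ again satisfies \eqref{balanced}, so $W^*_{-s}$ is the dual of $W_s$. The inclusions between the spaces $W_s$ are compact and have dense image, and $\fg$ maps $W_s$ to $W_{s-2}$.

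\subsection{The circle model}\label{circle}
The module $W$ embeds in a principal series $P$, with weight basis $e_n$ and $X_\pm e_n=\frac12(1+\xi\pm n)e_{n\pm2}$. Put $\sigma=\mathrm{Re}\,\xi$. If $W$ is doubly infinite, then $W=P$ and we choose $\sigma\ge0$. If $W$ has lowest weight $k$ or highest weight $-k$, then $\xi=k-1$. In all cases
\begin{equation}\label{notint}
-1-\xi\notin\{0,1,2,\dots\}.
\end{equation}

We realize $P$ in sections of a line bundle on $\BP=\R\cup\{\infty\}$. In projective charts $g$ acts by $v\mapsto\epsilon\,|(g^{-1})'|^{(1+\xi)/2}\,v\circ g^{-1}$, where $\epsilon$ is a locally constant root of unity. In the charts $x\in\R$ and $u=-1/x$ we have, respectively,
\begin{equation}\label{Xformula}
-X=\partial_x,\qquad -X=u^2\partial_u+(1+\xi)u=(u\partial_u+\xi)\circ u .
\end{equation}
A \emph{test section} is a smooth vector in the contragredient principal series, whose parameter is $-\xi$. The invariant pairing $\ip{v}{\phi}$ is given in charts by integration.

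If $w_n=c_ne_n$, then $c_{n+2}/c_n=1+\xi/n+O(n^{-2})$, so $|c_n|\asymp(1+|n|)^{\sigma/2}$. Therefore $W_s$ is the closure of $W$ in the space
\[P_s=\{\text{sections of Sobolev class } \mathsf H^{(s-\sigma)/2}\}.\]
In particular $G$ acts continuously on $W_s$, with operator norms $e^{O(1+|g|)}$, and $W_\infty=\bigcap_s W_s$.

When $W$ has a lowest or highest weight, $W_s$ consists of boundary values of holomorphic or antiholomorphic functions on $\BH$. Modulo smooth sections, these are the elements of $P_s$ whose local Fourier transforms decay rapidly on a prescribed half-line. So $W_s/W_\infty\subset P_s/P_\infty$ is always stable under multiplication by smooth functions.

Let $\varepsilon$ be the Dirac mass at $\infty$ if $W$ is doubly infinite. Otherwise let $\varepsilon$ be the boundary value of the constant function $1$, which near $\infty$ is a multiple of $(u\pm i0)^{-k}$. In both cases $\varepsilon$ is not smooth, it is fixed by every $n_b$, and its span is stable under the stabilizer of $\infty$. Moreover
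\begin{equation}\label{epsreg}
\varepsilon\in W_s\iff s<s_W .
\end{equation}

\subsection{Comparison with discrete series}
Let $L_s=L^2(G,e^{s|g|}dg)$, with $G$ acting by left translation.

\begin{lemma}\label{compare}
Given $s_1>0$, there is a sum $D$ of one or two discrete series modules with the following properties.
\begin{itemize}
\item[(a)] There is a map $U:W\to D$ which extends, for all $s$, to a Fredholm operator $W_s\to D_s$ such that $gU-Ug$ is bounded from $W_s$ to $D_{s+2}$ for every $g\in G$. It induces an isomorphism of $G$-modules $W_s/W_{s+2}\simeq D_s/D_{s+2}$.
\item[(b)] For $|s|\le s_1$, the representation $D_s$ is a topological direct summand of $L_s\oplus L_s$, by maps independent of $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $D$ so that its weights are the weights $n$ of $W$ with $|n|>s_1+1$. Give it a basis as in \eqref{balanced}. Let $U$ match basis vectors of equal weight and kill the finitely many remaining $w_n$. By \eqref{balanced}, $\Xi U-U\Xi$ is bounded from $W_s$ to $D_{s+2}$ for $\Xi\in\fg$. Part (a) follows from
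\[e^{\Xi}U-Ue^{\Xi}=\int_0^1e^{t\Xi}(\Xi U-U\Xi)e^{(1-t)\Xi}\,dt .\]

For (b) it suffices, by symmetry, to consider one discrete series $D$ of lowest weight $l>s_1+1$, with orthonormal basis $w_{l+2j}$. Put $\iota v(g)=(v,gw_l)$. The functions $\iota w_{l+2j}$ have different left $K$-types, and with $r=\tanh(|g|/2)$ we have
\[|\iota w_{l+2j}(g)|^2=\binom{l+j-1}{j}r^{2j}(1-r^2)^l .\]
The squared norm of this function in $L_s$ is therefore comparable to
\[(1+j)^{l-1}\int_0^1r^{2j+1}(1-r^2)^{l-2-s}\,dr\asymp(1+j)^s .\]
So $\iota:D_s\to L_s$ is bounded for $|s|\le s_1$. By duality so is $\iota^*:L_s\to D_s$, and $\iota^*\iota$ is a nonzero scalar by Schur orthogonality.
\end{proof}

\subsection{Discrete groups and duality}\label{duality}
If $\Gamma$ is discrete and non-elementary, then $0<\delta\le1$, and the shadow lemma gives $\#\{\gamma:|\gamma|\le R\}\ll e^{\delta R}$ \cite{Su}. Suppose also that $\Gamma$ is finitely generated, and put $\chi_R(\gamma)=\max(0,\min(1,2-|\gamma|/R))$. These functions have finite support and tend to $1$ pointwise. Summing over the edges of a Cayley graph, we get
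\begin{equation}\label{recurrent}
\sum_{\gamma\sim\gamma'}e^{-s|\gamma|}\,|\chi_R(\gamma)-\chi_R(\gamma')|^2\ll R^{-2}\sum_{|\gamma|\le2R+O(1)}e^{-s|\gamma|}\ll R^{-1}\qquad(s\ge\delta).
\end{equation}
Since $\sum e^{-2|\gamma|}<\infty$ for every discrete group, \eqref{recurrent} also holds for elementary $\Gamma$ when $s\ge2$.

A Fuchsian group that is not cocompact is a free product of cyclic groups $\langle\gamma_i\rangle$ \cite{MH}. For a $\C[\Gamma]$-module $V$ we then have
\begin{equation}\label{freeproduct}
H_1(\Gamma,V)=\ker\Big(\partial:\bigoplus_iV_i\to V\Big),\qquad\partial(v_i)=\sum_i(\gamma_i^{-1}-1)v_i,
\end{equation}
where $V_i=V$ if $\gamma_i$ has infinite order and $V_i=(\gamma_i-1)V$ otherwise. For $V=W_s$, the cocycles with values in $V^*$ form the space $\prod V_i^*$, and the coboundary map is the transpose of $\partial$. By Hahn--Banach,
\begin{equation}\label{dual}
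\dim\Hbar^1(\Gamma,W^*_{-s})=\dim H_1(\Gamma,W_s)\quad\text{in }\{0,1,\dots,\infty\},\qquad -\infty<s\le\infty .
\end{equation}

When $\Gamma$ is finitely generated we can use a free resolution of finite type. The chain and cochain spaces are then Hilbert spaces, Fr\'echet--Schwartz spaces, or duals of the latter. The open mapping theorem applies to their closed subspaces, so a finite-dimensional homology or cohomology group is automatically Hausdorff. In particular, \eqref{dual} holds for cocompact $\Gamma$ whenever its right side is finite.

\begin{lemma}\label{infgen}
If $\Gamma\subset G$ is a free product of infinitely many nontrivial cyclic groups $\langle\gamma_i\rangle$, $i\ge1$, then $H^1(\Gamma,W^*_{-s})$ is infinite-dimensional for $0\le s\le\infty$.
\end{lemma}

\begin{proof}
Since $\gamma_i$ acts nontrivially, there are a cocycle $z_i:\langle\gamma_i\rangle\to W^*_0$ and $v_i\in W_\infty$ with $\ip{v_i}{z_i(\gamma_i)}=1$. Every sequence $(t_i)$ of scalars defines a cocycle $\gamma_i\mapsto t_iz_i(\gamma_i)$. If it is the coboundary of $\ell\in W^*_{-\infty}$, then
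\[t_i=\ip{(\gamma_i^{-1}-1)v_i}{\ell}=O\big(1+\|(\gamma_i^{-1}-1)v_i\|_i\big).\]
The sequences obeying this fixed growth condition have infinite codimension among all sequences.
\end{proof}

\section{Above the critical exponent: flows on a tree}\label{secfree}

Let $\Gamma$ be discrete. For a cusp $x=g\infty$ put $E_x=\C\,g\varepsilon$ if $s<s_W$, and $E_x=0$ otherwise. The sum $E=\bigoplus_xE_x$ over all cusps is a $\Gamma$-module mapping to $W_s$. By Shapiro's lemma $H_1(\Gamma,E)=\bigoplus_{x\bmod\Gamma}E_x^{\Gamma_x}$, which has dimension $h$ if $s<s_W$. In this section we prove Theorem \ref{distthm}(a) and the following result.

\begin{prop}\label{noncocompact}
If $\Gamma$ is non-elementary and not cocompact, and $\delta\le s<\infty$, then the natural map
\[H_1(\Gamma,W_\infty)\oplus H_1(\Gamma,E)\longrightarrow H_1(\Gamma,W_s)\]
is an isomorphism.
\end{prop}

The assertion passes from a normal subgroup of finite index to $\Gamma$ by taking coinvariants. It also passes to increasing unions, since homology commutes with direct limits. By Selberg's lemma, we may therefore assume that $\Gamma$ is free of finite rank $r$. For the sake of Theorem \ref{distthm}(a) we allow $r=1$, in which case we take $s\ge2$. Thus $s>0$ and \eqref{recurrent} holds.

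\subsection{Chains as flows}
Cut $\Gamma\backslash\BH$ into a disc along $r$ disjoint simple geodesic lines whose ends run out cusps or funnels. If $\Gamma$ is not a lattice there is a funnel, and we choose each line to have at least one end in it. We obtain a fundamental polygon $\fF$ bounded by $2r$ complete geodesics. The graph dual to the tiling by the $\gamma\fF$ is a Cayley tree of $\Gamma$, and we identify each of its edges with the geodesic it crosses. Each end of an edge is thus either a cusp or a point outside the limit set.

A $1$-chain with values in $V$ is the same as a function $\mu$ from oriented edges to $V$ with $\mu(\gamma e)=\gamma\mu(e)$ and $\mu(\bar e)=-\mu(e)$. The sum of $\mu(e)$ over the edges entering the vertex $\gamma$ is $\gamma\,\partial\mu$.

For an oriented edge $e$, let $\Gamma_e$ be the set of vertices on the side to which $e$ points. The corresponding tiles fill a half-plane. Let $I_e\subset\BP$ be the closed arc at infinity of this half-plane, shortened slightly at each end that is not in the limit set. Then $I_e\cap I_{\bar e}$ consists of those ends of $e$ that are cusps.

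\subsection{Smoothness away from the cusps}
Fix $e$, and conjugate $\Gamma$ so that the half-plane just mentioned is a Euclidean half-disc. Then $I=I_e$ is a compact interval in $\R$. Fix $o\in\fF$. For $\gamma\in\Gamma_e$ let $y_\gamma=\mathrm{Im}\,\gamma o$, and let $b_\gamma$ be the point of $I$ nearest to $\mathrm{Re}\,\gamma o$. With finitely many exceptions $b_\gamma=\mathrm{Re}\,\gamma o$. Hence
\[\gamma=n_{b_\gamma}a_{y_\gamma}\omega_\gamma,\qquad y_\gamma\asymp e^{-|\gamma|},\]
with $\omega_\gamma$ in a compact set. For adjacent vertices, $b_\gamma-b_{\gamma'}=O(y_\gamma)$.

Let $p_j$ be the section over $\BP-\{0\}$ given by $u^j$ in the chart $u$. For a test section $\phi$ supported off $I$, define the \emph{moments}
\[\lambda_j(\phi,b)=\ip{n_bp_j}{\phi},\qquad b\in I .\]
By \eqref{Xformula},
\begin{equation}\label{momentder}
\partial_b\lambda_j(\phi,b)=-(1+\xi+j)\lambda_{j+1}(\phi,b).
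\end{equation}
Fix an integer $J>\max(0,(s-\sigma)/2)$. The next lemma is a form of the standard estimate for smooth atoms \cite{FJ}.

\begin{lemma}\label{bessel}
Let $\mathcal B$ be a set of test sections, bounded in $C^\infty$ and supported in a fixed compact set disjoint from $I$. Suppose that $\phi_\gamma\in\mathcal B$ and $\lambda_j(\phi_\gamma,b_\gamma)=0$ for all $\gamma\in\Gamma_e$ and $j<J$. Then
\[\sum_{\gamma\in\Gamma_e}y_\gamma^{-s}\,|\ip{\gamma v}{\phi_\gamma}|^2\ll_{\mathcal B}\|v\|^2_{P_s}\qquad(v\in P_s).\]
\end{lemma}

\begin{proof}
In the chart $u$ we have $n_{-b_\gamma}\phi_\gamma=\partial_u^J\eta_\gamma$, with $\eta_\gamma$ bounded in $C_c^\infty(\R)$. Writing $y=y_\gamma$, we get
\[a_y^{-1}n_{-b_\gamma}\phi_\gamma=y^{J+\xi/2}\,\partial_u^J\big[y^{-1/2}\eta_\gamma(u/y)\big].\]
Now apply $\omega_\gamma^{-1}$. Since $\kappa$ is a first order operator with nowhere vanishing symbol, we can write
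\[y_\gamma^{-s/2}\gamma^{-1}\phi_\gamma=y_\gamma^{\rho}\sum_{j\le J}\kappa^j\beta_{\gamma,j},\qquad\rho=J-\tfrac{s-\sigma}{2}>0 .\]
Here $\beta_{\gamma,j}$ is supported within $O(y_\gamma)$ of $\gamma^{-1}\infty$, and its $l$th derivative is $O_l(y_\gamma^{-l-1/2})$.

In the disc model, $\gamma^{-1}i$ lies within $O(y_\gamma)$ of $\gamma^{-1}\infty$ and at distance $\asymp y_\gamma$ from the boundary. By discreteness, the supports belonging to one level $2^{-n-1}<y_\gamma\le2^{-n}$ have bounded overlap.

Let $(c_\gamma)$ be finitely supported, let $\epsilon_n$ be its $\ell^2$-norm on level $n$, and fix $j$. The sum $F_n$ of the terms $c_\gamma y_\gamma^\rho\beta_{\gamma,j}$ on level $n$ satisfies $\|F_n\|_{\mathsf H^l}\ll_l2^{n(l-\rho)}\epsilon_n$ for all integers $l\ge0$. Use this with $0$ and with some $l>\rho$. The part of $F_n$ with frequencies of size $2^{n'}$ then has $\mathsf H^\rho$-norm
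\[\ll\min\big(2^{(n'-n)\rho},\,2^{(n-n')(l-\rho)}\big)\,\epsilon_n .\]
Young's inequality gives $\|\sum_nF_n\|_{\mathsf H^\rho}\ll\|c\|_{\ell^2}$. So $\sum c_\gamma y_\gamma^{-s/2}\gamma^{-1}\phi_\gamma$ has norm $O(\|c\|_{\ell^2})$ in $\mathsf H^{\rho-J}$, which is the dual of $P_s$. The lemma follows by duality.
\end{proof}

\begin{prop}\label{smooth}
Let $\mu$ be a chain with values in $P_s$ such that $f=\partial\mu$ is smooth. Then $\mu(e)$ is smooth off $I$. If $f=0$, there are finitely many complex measures $\nu_j$ on $I$ such that
\begin{equation}\label{integralrep}
\mu(e)=\sum_j\int_In_bp_j\,d\nu_j(b)\qquad\text{on }\BP-I .
\end{equation}
\end{prop}

\begin{proof}
Choose $A\ge0$ so that $\gamma\in\Gamma_e$ has norm $O(y_\gamma^{-A})$ on $P_s$, and choose an integer $J'\ge J+A+|\sigma|+2$. Fix test sections $\psi_j$ with $\ip{p_i}{\psi_j}=\delta_{ij}$ for $i,j<J'$. We take them supported so near $\infty$ that all $n_b\psi_j$, $b\in I$, are supported in one compact set disjoint from $I$. For a test section $\phi$ supported off $I$, put
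\[|\phi|_I=\sup_{b\in I,\ j\le J'}|\lambda_j(\phi,b)|,\qquad
\phi_\gamma=\phi-\sum_{j<J'}\lambda_j(\phi,b_\gamma)\,n_{b_\gamma}\psi_j .\]
Then $\lambda_j(\phi_\gamma,b_\gamma)=0$ for $j<J'$.

Let $\gamma_0$ be the terminal vertex of $e$. For the other $\gamma\in\Gamma_e$, let $\gamma^-$ be the neighbour of $\gamma$ in the direction of $\gamma_0$. The value of $\mu$ on the edge from $\gamma^-$ to $\gamma$ is $\gamma v_\gamma$, where $v_\gamma$ runs through a finite set. Pair the relation at the vertex $\gamma$ with $\chi_R(\gamma)\phi_\gamma$ and sum over $\Gamma_e$. For large $R$ this gives
\begin{align}\label{stokes}
\ip{\mu(e)}{\phi_{\gamma_0}}=\sum_\gamma\chi_R(\gamma)\ip{\gamma f}{\phi_\gamma}
&-\sum_{\gamma\ne\gamma_0}\big(\chi_R(\gamma)-\chi_R(\gamma^-)\big)\ip{\gamma v_\gamma}{\phi_\gamma}\\
&-\sum_{\gamma\ne\gamma_0}\chi_R(\gamma^-)\ip{\gamma v_\gamma}{\phi_\gamma-\phi_{\gamma^-}}.\nonumber
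\end{align}
The second sum tends to $0$ as $R\to\infty$, by Cauchy--Schwarz, Lemma \ref{bessel} and \eqref{recurrent}.

Consider the third sum. By \eqref{momentder}, the section $\Theta_\gamma=\phi_\gamma-\phi_{\gamma^-}$ is $O(y_\gamma|\phi|_I)$ in $C^\infty$. By \eqref{momentder} and Taylor's formula at $b_{\gamma^-}$,
\[\lambda_j(\Theta_\gamma,b_\gamma)=-\lambda_j(\phi_{\gamma^-},b_\gamma)=O(y_\gamma^{J'-j}|\phi|_I)\qquad(j<J').\]
Write $\Theta_\gamma=y_\gamma\Theta'_\gamma+\Theta''_\gamma$, where $\Theta''_\gamma=\sum_{j<J}\lambda_j(\Theta_\gamma,b_\gamma)n_{b_\gamma}\psi_j$. The $\Theta'_\gamma$ are $O(|\phi|_I)$ in $C^\infty$ and satisfy the moment condition of Lemma \ref{bessel}. So the third sum is
\[\ll\Big(\big(\textstyle\sum y_\gamma^{s+2}\big)^{1/2}+\sum y_\gamma^{J'-J-A}\Big)|\phi|_I\ll|\phi|_I .\]
The constant does not depend on the support of $\phi$, because $\Theta_\gamma$ is built from the $n_b\psi_j$.

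Now consider the first sum. In the chart $u=-1/(x-b_\gamma)$, the section $\gamma f$ is $y_\gamma^{(1+\xi)/2}(\omega_\gamma f)(y_\gamma u)$. Its Taylor polynomial of degree $J'-1$ is annihilated by $\phi_\gamma$. The remainder is $O(y_\gamma^{J'+(1+\sigma)/2})=O(y_\gamma^2)$ in $C^l$ on bounded sets, for every $l$. So, for $\phi$ supported in a fixed compact set, the first sum is $O_l(\|\phi\|_{\mathsf H^{-l}})$ for every $l$.

Finally, $\ip{\mu(e)}{\phi-\phi_{\gamma_0}}\ll|\phi|_I$, and $|\phi|_I\ll_l\|\phi\|_{\mathsf H^{-l}}$ when the support is fixed. Altogether $\ip{\mu(e)}{\phi}\ll_l\|\phi\|_{\mathsf H^{-l}}$ for all $l$, which proves smoothness. If $f=0$ we have shown that $\ip{\mu(e)}{\phi}\ll|\phi|_I$ for all $\phi$ supported off $I$. The theorems of Hahn--Banach and Riesz then give \eqref{integralrep}.
\end{proof}

\subsection{Singularities at a cusp}

\begin{lemma}\label{local}
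Let $s>0$, and let $T=zn_w$ with $z\in Z$ and $w\ne0$. Suppose that $v\in P_s$ is smooth on $\R$ but not at $\infty$, and that $Tv-v$ is smooth. Then $Xv$ is smooth, $z$ acts trivially on $P$, and one of the following holds.
\begin{itemize}
\item[(i)] $s<\sigma-1$, and near $\infty$ the section $v$ is the sum of $a\,\mathrm{pv}(1/u)$ for some $a\in\C$, a multiple of the Dirac mass, and a smooth section.
\item[(ii)] $s<-\sigma-1$, and the local Fourier transform of $v$ in the chart $u$ is $c_\pm|\tau|^\xi+O(|\tau|^{-\infty})$ as $\tau\to\pm\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $Xv$ is smooth. After taking a power of $T$ and rescaling, we may assume that $f(x)=v(x+1)-v(x)$ lies in $P_\infty$. Fix an integer $N\ge|\sigma|+2$ and put $t=(s-\sigma)/2$.

Let $\phi\in C_c^\infty(\R)$ and let $|n|$ be large. In the chart $u$, the test section $\phi(x-n)$ is $|n|^{-\sigma}$ times an $L^2$-normalized bump of width $n^{-2}$, located at $|u|\asymp|n|^{-1}$. By homogeneity, $X^N$ is a linear combination of the operators $\partial_u^j\circ u^{N+j}$ with $j\le N$. Hence
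\[\|\phi^{(N)}(x-n)\|_{\mathsf H^{-t}}\ll\sum_{j\le N}|n|^{-\sigma-N-j}\max(1,|n|^{2j-2t})\ll|n|^{-2}+|n|^{-s}.\]
So $v^{(N)}(x+n)\to0$ as a distribution on $\R$ when $|n|\to\infty$. Telescoping, and using $f^{(j)}(x)=O(|x|^{-1-\sigma-j})$, we get
\[v^{(N)}(x)=-\sum_{n\ge0}f^{(N)}(x+n)=\sum_{n\ge1}f^{(N)}(x-n).\]
Put $g_l=\sum_{j\le l}B_jf^{(N+j-1)}/j!\in P_\infty$, where the $B_j$ are the Bernoulli numbers. By the Euler--Maclaurin formula, $v^{(N)}-g_l$ and all its derivatives are $O(|x|^{-l})$ at both ends of $\R$. Since $l$ is arbitrary, $v^{(N)}|_\R$ extends to a smooth section on $\BP$.

Thus $X^Nv$ is smooth up to a distribution supported at $\infty$, and by \eqref{Xformula} such a distribution is killed by a power of $X$. So $X$ is nilpotent on the class $q$ of $v$ modulo $P_\infty$. By Taylor's formula, the equation $n_1q=q$ reads $(1+X/2!+\cdots)Xq=0$, whence $Xq=0$. It follows that $n_wq=q$, so $zq=q$ and the scalar by which $z$ acts is $1$.

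Now cut $v$ off near $u=0$, and let $\hat v$ be its Fourier transform in $u$. By \eqref{Xformula}, $(\tau\partial_\tau+1-\xi)\hat v'$ decays rapidly. Therefore
\[\hat v(\tau)=a_\pm+c_\pm|\tau|^\xi+O(|\tau|^{-\infty})\qquad(\tau\to\pm\infty),\]
with $\log|\tau|$ in place of $|\tau|^\xi$ if $\xi=0$. Since $|\hat v|^2|\tau|^{s-\sigma}$ is integrable at infinity, $a_\pm=0$ unless $s<\sigma-1$, and $c_\pm=0$ unless $s<-\sigma-1$.
\end{proof}

\subsection{Proof of Proposition \ref{noncocompact}}\label{proofnc}
Let $\mu$ be a chain with values in $W_s$ and with smooth boundary. Apply Proposition \ref{smooth} to $e$ and to $\bar e$. It shows that $\mu(e)$ can be singular only at those ends of $e$ that are cusps.

The edges ending at a given cusp $x$ form a line in the tree, along which the infinite cyclic group $\Gamma_x$ translates. Orient these lines $\Gamma$-equivariantly. By the vertex relations, the singular part of $\mu(e)$ at $x$ is the same element $q_x\in W_s/W_\infty$ for all $e$ on the line. Moreover $q_{\gamma x}=\gamma q_x$. In particular $q_x$ is fixed by $\Gamma_x$, so Lemma \ref{local} applies to it when it is nonzero. We record one consequence:
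\begin{equation}\label{hypo}
\text{if $s\ge\max(2,|\sigma|)$, a chain in $W_s$ with smooth boundary is smooth.}
\end{equation}

Choose ideal vertices $x_1,x_2,\dots$ of $\fF$ representing the cusps modulo $\Gamma$. Let $T_i$ be the generator of $\Gamma_{x_i}$ translating in the positive direction, and let $\pi_i$ be the path from $1$ to $T_i$. For a vector $v$, let $\pi_i\otimes v$ be the chain obtained by placing $\gamma v$ along $\gamma\pi_i$ for each $\gamma\in\Gamma$ and adding. Its boundary is $(T_i^{-1}-1)v$. If $v_i\in W_s$ represents $q_{x_i}$, then
\begin{equation}\label{subtract}
\mu-\sum_i\pi_i\otimes v_i\quad\text{has values in }W_\infty .
\end{equation}
The map $H_1(\Gamma,E)\to H_1(\Gamma,W_s)$ sends a $T_i$-fixed $v\in E_{x_i}$ to $\pi_i\otimes v$, whose singular part at $x_i$ is the class of $v$. So the map of the proposition is injective. For surjectivity, suppose that $\mu$ is a cycle. By \eqref{subtract}, it suffices to show that each $q_{x_i}$ is represented by a $T_i$-fixed element of $E_{x_i}$.

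Take $i=1$, conjugate so that $x_1=\infty$, and assume $q_{\infty}\neq0$. By Lemma \ref{local}, $T_1$ acts on $P$ as $n_w$ for some $w\ne0$, so it fixes $\varepsilon$.

In case (ii) of that lemma $\sigma<0$. So $W$ has a lowest or highest weight, and $s<s_W$. Only one of $c_\pm$ can then be nonzero, and $q_\infty$ is the class of a multiple of $\varepsilon$.

In case (i) we have $\sigma>1$, and we claim that $a=0$. Let $\ell$ be evaluation at $u=0$, a $T_1$-invariant functional on $P_\infty$. Since $|\ell(\gamma f)|\ll_f(\mathrm{Im}\,\gamma i)^{(1+\sigma)/2}$, the Eisenstein series
\[\mathcal E(f)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\ell(\gamma f)\qquad(f\in P_\infty)\]
converges absolutely and is $\Gamma$-invariant. Put $f_i=(T_i^{-1}-1)v_i\in P_\infty$. By \eqref{subtract}, $\sum f_i$ is the boundary of a smooth chain, so $\sum\mathcal E(f_i)=0$.

Group the terms of $\mathcal E(f_i)$ into orbits of $\langle T_i\rangle$ acting on the right. On a free orbit the sum telescopes to zero, because $v_i(x)=O(|x|^{-\sigma})$ in a chart where $T_i$ is a translation. The only other orbit is the identity coset, for $i=1$. Hence, by \eqref{Xformula},
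\[0=\ell(f_1)=-w\,\ell(Xv_1)=w\,\xi\,a .\]
So $q_\infty$ is the class of a nonzero multiple of the Dirac mass. Its Fourier transform decays on neither half-line, so $W$ is doubly infinite, and $s<\sigma-1=s_W$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{distthm}(a)}

\begin{lemma}\label{vanish}
If $\Gamma$ is discrete and not a lattice, then $H_1(\Gamma,W_\infty)=0$.
\end{lemma}

\begin{proof}
As before, we may assume that $\Gamma$ is free of finite rank. Let $\mu$ be a smooth cycle and $e$ an edge. Choose a chart in which the ends of $e$ are $0$ and $\infty$, with $0$ outside the limit set. After possibly reversing $e$, we have $I_e\subset[c,\infty]$ and $I_{\bar e}\subset[-\infty,-c]$ for some $c>0$.

In this chart, the integrands of \eqref{integralrep} are given on $(-\infty,c)$ by
\[(\alpha-\beta x)^{-1-\xi-j}\times(\text{a polynomial of degree $\le j$ with bounded coefficients}).\]
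Here $\alpha\ge c\beta\ge0$, and $(\alpha,\beta)$ stays in a compact subset of $\R^2-\{0\}$. Thus $\mu(e)|_{(-\infty,c)}$ extends holomorphically to $\C-[c,\infty)$, with a bound $O((1+|x|)^{2l}|\mathrm{Im}\,x|^{-l})$ for some $l$. Using $\bar e$, we see that $\mu(e)|_{(-c,\infty)}$ extends in the same way to $\C-(-\infty,-c]$.

The two extensions agree on $(-c,c)$, so $\mu(e)|_\R$ extends to an entire function $F$ obeying the same bound. On the circle $|x|=R$ we have $|x^2-R^2|=2R|\mathrm{Im}\,x|$. The maximum principle for $(x^2-R^2)^lF(x)$ therefore gives $F=O(R^l)$ on $|x|\le R/2$. So $F$ is a polynomial.

If $F\ne0$, some $X^j\mu(e)$ is a smooth section equal to a nonzero constant on $\R$. Near $u=0$ it is $|u|^{-1-\xi}$, up to a nonzero constant on each side. This contradicts \eqref{notint}.
\end{proof}

The infinitely generated case of Theorem \ref{distthm}(a) is Lemma \ref{infgen}. In the finitely generated case we may assume that $\Gamma$ is free of rank $r\ge1$, since restriction to a subgroup of finite index is injective on cohomology. Fix $s\ge\max(2,|\sigma|)$. By \eqref{hypo}, the map $\mu\mapsto(\mu,\partial\mu)$ is a bijection of $W_\infty^r$ onto a closed subspace of $W_s^r\times W_\infty$. By the open mapping theorem, for each $t>s$ there is $t'\ge s$ with
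\[\|\mu\|_t\ll\|\mu\|_s+\|\partial\mu\|_{t'}\qquad(\mu\in W^r_\infty).\]
The inclusion $W_t\subset W_s$ is compact, and $\partial$ is injective on $W_s^r$ by \eqref{hypo} and Lemma \ref{vanish}. So the term $\|\mu\|_s$ can be dropped. Thus $\partial:W_\infty^r\to W_\infty$ is a topological embedding, and its transpose is surjective by Hahn--Banach. This says that $H^1(\Gamma,W^*_{-\infty})=0$. \qed

\section{Above the critical exponent: convex cocompact groups}\label{seccc}

\begin{prop}\label{cocompact}
Let $\Gamma$ be non-elementary and convex cocompact.
\begin{itemize}
\item[(a)] If $\Gamma$ is cocompact and $s\ge\delta=1$, then $H_1(\Gamma,W_\infty)\to H_1(\Gamma,W_s)$ is an isomorphism of finite-dimensional spaces.
\item[(b)] If $s>\delta$, then $H^1(\Gamma,W^*_{-s})$ is finite-dimensional.
\end{itemize}
\end{prop}

We may assume that $\Gamma$ is torsion-free, so that its Cayley complex is a tree or a tiling of $\BH$. There is a fundamental domain in $\BH$ whose closure misses the limit set. For $g$ in its preimage in $G$ we have $|\gamma g|=|\gamma|+|g|+O(1)$. So, as a $\Gamma$-module,
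\[L_s\simeq\ell^2(\Gamma,e^{s|\gamma|};\mathcal K)\]
for a Hilbert space $\mathcal K$. When $\Gamma$ is cocompact, $\mathcal K$ and this identification are independent of $s$. The homology of $L_s$ is computed by the $\mathcal K$-valued cellular chains on the Cayley complex that are square-summable for the weight $e^{s|\gamma|}$. If $s>\delta$ these chains are absolutely summable.

\subsection{Weighted $\ell^2$-homology}

\begin{lemma}\label{weighted}
Let $s\ge\delta$.
\begin{itemize}
\item[(a)] An absolutely summable $0$-chain which is a boundary has sum zero.
\item[(b)] If $s>\delta$, every $0$-chain with sum zero is a boundary.
\item[(c)] $H_1(\Gamma,L_s)=H_2(\Gamma,L_s)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), pair with $\chi_R$, sum by parts and use \eqref{recurrent}.

For (b), take a spanning tree of the Cayley graph made of geodesics issuing from $1$. Write $\gamma\le\eta$ if $\gamma$ lies on the path from $1$ to $\eta$. The orbit map is a quasi-isometric embedding, so in this case $|\eta|=|\gamma|+|\gamma^{-1}\eta|+O(1)$. A $0$-chain $f$ with sum zero is the boundary of the chain that carries $F(\gamma)=\sum_{\eta\ge\gamma}f(\eta)$ on the tree edge entering $\gamma$. For $\delta<t<s$, Cauchy--Schwarz gives $\|F(\gamma)\|^2\ll\sum_{\eta\ge\gamma}e^{t|\gamma^{-1}\eta|}\|f(\eta)\|^2$. Hence
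\[\sum_\gamma e^{s|\gamma|}\|F(\gamma)\|^2\ll\sum_\eta e^{s|\eta|}\|f(\eta)\|^2\sum_{\gamma\le\eta}e^{-(s-t)|\gamma^{-1}\eta|},\]
and the inner sum is bounded by a geometric series.

For (c) in the case of a tree, pair the boundary of a cycle $F$ with the restriction of $\chi_R$ to the half-tree beyond an edge $e$. By \eqref{recurrent}, $F(e)=0$.

In the cocompact case a $2$-cycle is constant, hence zero. A $1$-cycle is the boundary of some function $f$ on the tiles. We must show that $f$, after subtracting a constant, is square-summable for our weight. Interpolate $f$ by an invariant smooth partition of unity, each member of which equals $1$ on a ball. In polar coordinates on the disc, the resulting function $\tilde f$ satisfies
\[\iint\|\nabla\tilde f\|^2(1-r)^{-s}\,r\,dr\,d\theta<\infty,\]
where $\nabla$ is the Euclidean gradient. So $\tilde f(r,\cdot)$ has an $L^2$-limit $f_1$ as $r\to1$, and by Hardy's inequality
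\[\iint\|\tilde f(r,\theta)-f_1(\theta)\|^2(1-r)^{-s-2}\,r\,dr\,d\theta<\infty .\]
Since $s\ge1$, the first bound forces $\liminf_{r\to1}\|\partial_\theta\tilde f(r,\cdot)\|_{L^2}=0$. So $f_1$ is constant, and the second bound is the required summability.
\end{proof}

\subsection{Proof of Proposition \ref{cocompact}}
Let $\Gamma$ be cocompact and $s\ge1$. By parts (a) and (b) of Lemma \ref{weighted}, the map $H_0(\Gamma,L_{s+2})\to H_0(\Gamma,L_s)$ is injective, and it is bijective if $s>1$. Together with (c), this shows that $H_i(\Gamma,L_s/L_{s+2})$ vanishes for $i=1,2$, and also for $i=0$ if $s>1$. By Lemma \ref{compare} the same holds for $W_s/W_{s+2}$.

We use the following fact about Banach spaces: if the images of a bounded operator and of a compact operator together span the target, then the first image has finite codimension. Since $H_1(\Gamma,W_{s+2})\to H_1(\Gamma,W_s)$ is onto, it shows that $H_1(\Gamma,W_s)$ is finite-dimensional. If $s>1$, it shows in the same way that $H_0(\Gamma,W_s)$ is finite-dimensional. Both differentials then have closed range, and (b) follows by duality.

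To finish (a), we show that $H_i(\Gamma,W_s/W_\infty)=0$ for $i=1,2$. Let $c$ be an $i$-chain in $W_s$ with smooth boundary. We find successively $(i+1)$-chains $b_j$ in $W_{s+2j}$ such that $c-\partial(b_0+\dots+b_j)$ has values in $W_{s+2j+2}$. At each step we may change $b_j$ by a smooth chain, and so arrange that $\|b_j\|_{s+2j}\le2^{-j}$. Then $c-\partial\sum b_j$ is smooth, as required.

It remains to prove (b) when $\Gamma$ is free of rank $r$. By Lemma \ref{weighted}, $\partial:L_s^r\to L_s$ is injective with closed range, and so the same is true on $D_s$. Having closed range and finite-dimensional kernel is stable under compact perturbation. By Lemma \ref{compare}, $\partial:W_s^r\to W_s$ has these two properties, so its transpose has finite-dimensional cokernel. \qed

\section{Below the critical exponent}\label{secbelow}

In this section we work with cohomology and write $V=W^*$. The two ingredients are
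\begin{itemize}
\item an averaging operator, which shows that $H^1(\Gamma,V_0)$ injects into $H^1(\Gamma,V_{-s})$;
\item the infinite-dimensionality of $H^1(\Gamma,V_0)$.
\end{itemize}

\subsection{An averaging operator}

\begin{lemma}\label{average}
Let $\Gamma$ be discrete and non-elementary, and let $0\le s<\delta$. There is a finite set $S\subset\Gamma$ such that, for $M=(\#S)^{-1}\sum_{\gamma\in S}\gamma$, the operator $1-M$ is Fredholm on $V_0$ and on $V_{-s}$, and is injective on $V_{-s}/V_0$.
\end{lemma}

\begin{proof}
We first find a large free semigroup, following the idea of Bishop and Jones \cite{BJ}. Work in the disc with centre $o=i$, and fix $s<s'<\delta$. For infinitely many integers $R$, more than $e^{s'R}$ elements satisfy $R-1<|\gamma|\le R$. Divide the disc into $R$ equal sectors. Among these elements, choose a set $S_R$ of at least $e^{s'R}/R^2$ for which $\gamma o$ and $\gamma^{-1}o$ each stay in a single sector. Along a subsequence, these points converge uniformly to boundary points $x_+$ and $x_-$. After multiplying all $S_R$ on the left by a fixed element of $\Gamma$, we may assume that $x_+\ne x_-$.

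Let $B$ be a closed arc around $x_+$ that misses $x_-$. For large $R$ and $\gamma\in S_R$, the arc $\gamma B$ lies within $O(e^{-R})$ of $\gamma o$, and hence inside $B$. By discreteness each such arc meets a bounded number of the others. So a fixed proportion of $S_R$ forms a set $S$ for which the arcs $\gamma B$ are disjoint. The $(\#S)^n$ products of $n$ elements of $S$ are then distinct. For large $R$ we also have $\#S>e^{sR'}$, where $R'=\max_S|\gamma|$.

The group generated by $S$ is word-hyperbolic, so it satisfies Haagerup's inequality \cite{Haa,dlH}: the convolution norm of a function supported in the word ball of radius $n$ is at most $C(1+n)^C$ times its $\ell^2$-norm. Thus $M^n$ has norm at most $C(1+n)^C(\#S)^{-n/2}$ on $L_0$. For $|t|\le s$ we have, pointwise on $G$,
\[e^{t|g|/2}\,|M^nF|\le e^{snR'/2}\,M^n\big(e^{t|g|/2}|F|\big).\]
Hence $M$ has spectral radius at most $(e^{sR'}/\#S)^{1/2}<1$ on $L_t$. By Lemma \ref{compare}, its essential spectral radius on $V_t$ is less than $1$. So $1-M$ is Fredholm of index zero on $V_t$.

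The inclusion $V_0\subset V_{-s}$ induces an injection on the kernels of $1-M$ and, by density, a surjection on the cokernels. Since the indices agree, both maps are bijective. The snake lemma gives the last assertion.
\end{proof}

\subsection{The case $s=0$}
Suppose that $\Gamma\subset G$, discrete or not, is isomorphic to a finitely generated non-elementary Fuchsian group. A free resolution of finite type gives cochain complexes
\[V_t\xrightarrow{\ d^0\ }V_t^a\xrightarrow{\ d^1\ }V_t^b\longrightarrow\cdots,\qquad d^0v=((\gamma_i-1)v)_i ,\]
where the $\gamma_i$ generate $\Gamma$. Let $\mathcal D_t=(d^0)^*\oplus d^1$, acting on $V_t^a$. Its kernel is $\Hbar^1(\Gamma,V_t)$. Call an operator \emph{left Fredholm} if it has closed range and finite-dimensional kernel. If $H^1(\Gamma,V_t)$ is finite-dimensional and $d^1$ has closed range, then $\mathcal D_t$ is left Fredholm.

\begin{prop}\label{zero}
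For such $\Gamma$, the space $H^1(\Gamma,V_0)$ is infinite-dimensional.
\end{prop}

\begin{proof}
The group $\Gamma$ is not virtually solvable, so it is discrete or dense. In both cases it contains a discrete non-elementary subgroup. Lemma \ref{average} for this subgroup shows that $H_0(\Gamma,V_0)$ is finite-dimensional. Now $H^2(\Gamma,V_0)$ vanishes if $\Gamma$ is virtually free, and otherwise equals $H_0(\Gamma,V_0)$ by Poincar\'e duality. So $d^1$ has closed range.

Suppose that $H^1(\Gamma,V_0)$ is finite-dimensional. Then $\mathcal D_0$ is left Fredholm. By Lemma \ref{compare}, applied to $V$, so is the corresponding operator $\mathcal D$ on $D_0^a$. Thus
\begin{equation}\label{leftfred}
\|c\|\le C\|\mathcal Dc\|+\|\Pi c\|\qquad(c\in D_0^a),
\end{equation}
where $\Pi$ has finite rank. Since $D_0$ is unitary, $\mathcal D$ is given by a matrix over $\C[\Gamma]$.

Take a unit vector $w\in D$, and take $g_n\in G$ such that $g_ni$ tends to a boundary point with trivial stabilizer in $\Gamma$. Then $g_n^{-1}\gamma g_n\to\infty$ for every $\gamma\ne1$. Matrix coefficients of $D_0$ vanish at infinity. So $g_nw\to0$ weakly, and $\|Fg_nw\|\to\|F\|_{\ell^2}$ for every $F\in\C[\Gamma]$. Taking $c=Fg_nw$ in \eqref{leftfred}, we obtain $\|F\|_{\ell^2}\le C\|\mathcal DF\|_{\ell^2}$ for all $F\in\C[\Gamma]^a$. Hence $\Hbar^1(\Gamma,\ell^2\Gamma)=0$. This is false, because the first $\ell^2$-Betti number of $\Gamma$ is $-\chi(\Gamma)>0$ \cite{Luck}.
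\end{proof}

\subsection{Proof of Theorem \ref{distthm}(b)}
By Lemma \ref{infgen} we may assume that $\Gamma$ is finitely generated. It is dense in $G$. By Proposition \ref{zero}, it suffices to show that $H^1(\Gamma,V_0)\to H^1(\Gamma,V_{-\infty})$ is injective. So let $\ell\in V_{-N}$, with $N>0$, be such that $j(\gamma)=\gamma\ell-\ell$ lies in $V_0$ for all $\gamma\in\Gamma$. We must prove that $\ell\in V_0$.

We use the commutator iteration of Solovay and Kitaev \cite{DN}; see \cite{Do} for a related use in compact groups. Fix a left-invariant Riemannian metric on $G$ and a compact neighbourhood $\Omega$ of $K$. Let $\epsilon_0$ be small and $\epsilon_{n+1}=\epsilon_n^{5/4}$. We construct maps $\gamma_n:\Omega\to\Gamma$ with
\[\mathrm{dist}(\gamma_n(g),g)\le\epsilon_n,\qquad\|j(\gamma_n(g))\|_0\le C^{n+1}.\]
For $n=0$, use a finite $\epsilon_0$-net. Given $\gamma_n$, write $\gamma_n(g)^{-1}g=\exp[\Xi_1,\Xi_2]$ with $\Xi_1,\Xi_2=O(\epsilon_n^{1/2})$. This is possible because the bracket $\wedge^2\fg\to\fg$ is bijective and every element of $\wedge^2\fg$ is decomposable. Put
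\[\gamma_{n+1}(g)=\gamma_n(g)\,\big[\gamma_n(e^{\Xi_1}),\gamma_n(e^{\Xi_2})\big].\]
The error is $O(\epsilon_n^{3/2})$, which is at most $\epsilon_{n+1}$. The five factors lie in a fixed compact set, so the cocycle relation gives the bound on $j$.

The difference $\gamma_{n+1}(g)\ell-\gamma_n(g)\ell$ is $O(C^n)$ in $V_0$ and $O(\epsilon_n)$ in $V_{-N-2}$. By H\"older's inequality these differences are summable in $V_{-t}$ for every $t>0$, uniformly in $g$. So $g\ell-\ell$ is bounded in $V_{-t}$ for $g\in K$. Averaging over $K$ shows that $\ell\in V_{-t}$.

Finally, take a discrete non-elementary subgroup of $\Gamma$, take $t$ smaller than its critical exponent, and let $M$ be given by Lemma \ref{average}. Since $(1-M)\ell\in V_0$, we conclude that $\ell\in V_0$. \qed

\section{Proof of Theorem \ref{mainthm}}

\subsection{Reduced cohomology}
Let $s\ge\delta$. We first check that $\dim H_1(\Gamma,W_\infty)=m$. If $\Gamma$ is not a lattice this is Lemma \ref{vanish}. For lattices it follows from Theorem \ref{GVthm} and \S\ref{duality}, using Proposition \ref{cocompact}(a) in the cocompact case. Propositions \ref{noncocompact} and \ref{cocompact}(a), together with \eqref{dual}, now give the last two lines of \eqref{mainformula}.

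Let $0\le s<\delta$, and take $S$ and $M$ from Lemma \ref{average}. Suppose first that $\Gamma$ is finitely generated. Since $1-M$ lies in the augmentation ideal, it factors through $d^0$. Therefore $d^0$ has closed range on $W^*_{-s}$, and $H^1(\Gamma,W^*_0)$ injects into $H^1(\Gamma,W^*_{-s})=\Hbar^1(\Gamma,W^*_{-s})$. This space is infinite-dimensional by Proposition \ref{zero}.

If $\Gamma$ is infinitely generated, apply this argument to a finitely generated non-elementary free factor $\Gamma'$ containing $S$. By \eqref{freeproduct}, $H_1(\Gamma',W_s)$ injects into $H_1(\Gamma,W_s)$, and we conclude by \eqref{dual}.

\subsection{Unreduced cohomology}
If $\Gamma$ is convex cocompact and $s>\delta$, then $H^1(\Gamma,W^*_{-s})$ is finite-dimensional by Proposition \ref{cocompact}(b). It therefore equals $\Hbar^1$, and has dimension $m$ because $h=0$.

Conversely, suppose that $H^1(\Gamma,W^*_{-s})$ is finite-dimensional. Then $\Gamma$ is finitely generated by Lemma \ref{infgen}, and $s\ge\delta$ by \eqref{mainformula}. Two cases remain to be excluded.

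\emph{The case $s=\delta$.} We have seen that $H_1(\Gamma,W_\delta)$ is finite-dimensional. So $d^1$ has closed range on $W^*_{-\delta}$, and $\mathcal D_{-\delta}$ is left Fredholm. Put $\Lambda=1+|\kappa|$, and identify $W^*_t$ with $W^*_0$ by means of $\Lambda^{t/2}$. The function $z\mapsto\Lambda^z\gamma\Lambda^{-z}$ is locally bounded and has entire matrix entries, so it is continuous in operator norm. Hence $\mathcal D_t$ depends continuously on $t$, and is left Fredholm for all $t$ near $-\delta$. This contradicts the first line of \eqref{mainformula}.

\emph{The case where $\Gamma$ has a cusp.} Put the cusp at $\infty$, and let $T=zn_w$ generate $\Gamma_\infty$. By our supposition, the operator $\partial$ of \eqref{freeproduct} is left Fredholm on $W_s$. In the complex \eqref{freeproduct} for the module $\C[\Gamma]$, choose $F=(F_i)$ with $\partial F=T-1$. Some $F_i$ has nonzero image in $\C[\Gamma/\Gamma_\infty]$. Indeed, otherwise $F=F'(T-1)$ and $\partial F'=1$, whereas the image of $\partial$ lies in the augmentation ideal.

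Fix $0\ne\beta\in C_c^\infty(\R)$ and $c\ge0$. Let $v_\tau$ be the unit vector of $P_s$ proportional, in the chart $u$, to
\[e^{i\tau u}\,\beta\big(|\tau|^{3/4}(u-c|\tau|^{-1/2})\big).\]
Let $|\tau|\to\infty$, with the sign of $\tau$ chosen so that the distance from $v_\tau$ to $W_s$ tends to zero. The $v_\tau$ tend weakly to zero, and their supports shrink to the cusp. The element $n_w$ replaces $u$ by $u-wu^2+O(u^3)$, so $n_wv_\tau=e^{\mp iwc^2}v_\tau+o(1)$. For a suitable $c$ we therefore have $(T-1)v_\tau\to0$.

Since $\partial(Fv_\tau)=(T-1)v_\tau$ and $\partial$ is left Fredholm, it follows that $Fv_\tau\to0$. But if the coset $\gamma\Gamma_\infty$ has coefficient $c'\ne0$ in the image of $F_i$, then multiplying $F_iv_\tau$ by a cutoff near $\gamma\infty$ gives $c'\gamma v_\tau+o(1)$. This does not tend to zero, a contradiction. \qed

\begin{remark}\label{negative}
The theorem also settles $s<0$. If $\Gamma$ is not cocompact, then $H_1(\Gamma,W_0)\subset H_1(\Gamma,W_s)$ by \eqref{freeproduct}, so $\Hbar^1(\Gamma,W^*_{-s})$ is infinite-dimensional. If $\Gamma$ is cocompact, Poincar\'e duality gives $H^1(\Gamma,W^*_{-s})\simeq H_1(\Gamma,W^*_{-s})$, and our results apply to $W^*$. Thus, for a cocompact lattice and any real $s$, the space $H^1(\Gamma,W^*_{-s})$ is infinite-dimensional exactly when $-1<s\le1$.
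\end{remark}

\begin{thebibliography}{BO98}

\bibitem[BJ]{BJ} C. Bishop and P. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997), 1--39.

\bibitem[BLZ]{BLZ} R. Bruggeman, J. Lewis and D. Zagier, \emph{Period functions for Maass wave forms and cohomology}, Mem. Amer. Math. Soc. 237 (2015).

\bibitem[BO97]{BO97} U. Bunke and M. Olbrich, \emph{Fuchsian groups of the second kind and representations carried by the limit set}, Invent. Math. 127 (1997), 127--154.

\bibitem[BO98]{BO98} U. Bunke and M. Olbrich, \emph{Resolutions of distribution globalizations of Harish-Chandra modules and cohomology}, J. Reine Angew. Math. 497 (1998), 47--81.

\bibitem[BP]{BP} R. Bruggeman and A. Pohl, \emph{Eigenfunctions of transfer operators and automorphic forms for Hecke triangle groups of infinite covolume}, arXiv:1909.11432.

\bibitem[BR]{BR} J. Bernstein and A. Reznikov, \emph{Sobolev norms of automorphic functionals}, Int. Math. Res. Not. 2002, 2155--2174.

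\bibitem[dlH]{dlH} P. de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris 307 (1988), 771--774.

\bibitem[DN]{DN} C. Dawson and M. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. 6 (2006), 81--95.

\bibitem[Do]{Do} D. Dolgopyat, \emph{On mixing properties of compact group extensions of hyperbolic systems}, Israel J. Math. 130 (2002), 157--205.

\bibitem[FJ]{FJ} M. Frazier and B. Jawerth, \emph{Decomposition of Besov spaces}, Indiana Univ. Math. J. 34 (1985), 777--799.

\bibitem[GV]{GV} M. Gerbelli-Gauthier and A. Venkatesh, \emph{Cohomology of Fuchsian groups and Fourier interpolation}, arXiv:2406.19511.

\bibitem[Haa]{Haa} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979), 279--293.

\bibitem[HT]{HT} R. Howe and E. C. Tan, \emph{Non-abelian harmonic analysis}, Springer, 1992.

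\bibitem[KNS]{KNS} A. Kulikov, F. Nazarov and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.

\bibitem[Lo]{Lott} J. Lott, \emph{Invariant currents on limit sets}, Comment. Math. Helv. 75 (2000), 319--350.

\bibitem[L\"u]{Luck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[Ly]{Lyons} T. Lyons, \emph{A simple criterion for transience of a reversible Markov chain}, Ann. Probab. 11 (1983), 393--402.

\bibitem[LZ]{LZ} J. Lewis and D. Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. 153 (2001), 191--258.

\bibitem[MH]{MH} A. M. Macbeath and A. H. M. Hoare, \emph{Groups of hyperbolic crystallography}, Math. Proc. Cambridge Philos. Soc. 79 (1976), 235--249.

\bibitem[Ol]{Ol} M. Olbrich, \emph{Cohomology of convex cocompact groups and invariant distributions on limit sets}, arXiv:math/0207301.

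\bibitem[RV]{RV} D. Radchenko and M. Viazovska, \emph{Fourier interpolation on the real line}, Publ. Math. IH\'ES 129 (2019), 51--81.

\bibitem[Su]{Su} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\end{thebibliography}

\end{document}
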